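\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amsfonts,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathcal{D}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Energy-critical NLS on $\R\times\T^3$: a short proof]{A short proof of global well-posedness for the energy-critical defocusing NLS on $\R\times\T^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ionescu and Pausader that the equation
\[
(i\partial_t+\Delta)u=u|u|^2
\]
on $\R\times\T^3$ is globally well-posed for all data in $H^1$. The large-data bound follows from the Euclidean scattering theorem by a single rescaling, without profile decompositions, approximate solutions, or induction on energy.
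\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{Intro}

Write $\T=\R/2\pi\Z$ and $\Omega=\R\times\T^3$. The subject of this note is the defocusing cubic equation
\begin{equation}\label{NLS}
(i\partial_t+\Delta)u=F(u),\qquad F(u):=u|u|^2,
\end{equation}
on $\Omega$. It is energy-critical because $\Omega$ has dimension four. Its mass and energy are
\begin{equation}\label{ME}
M(u)=\int_\Omega|u|^2\,dx,\qquad E(u)=\int_\Omega\Big(\frac12|\nabla u|^2+\frac14|u|^4\Big)\,dx.
\end{equation}
We give a new proof of the following result of Ionescu--Pausader \cite{IP}.

\begin{theorem}[Main theorem]\label{Main}
For every $\phi\in H^1(\Omega)$, equation \eqref{NLS} has exactly one solution $u\in X^1(\R)$ with $u(0)=\phi$. Its mass and energy do not depend on time, and $\|u\|_{X^1(\R)}$ is bounded in terms of $\|\phi\|_{H^1}$. For every $T<\infty$ the map $\phi\mapsto u$ is continuous from $H^1(\Omega)$ to $X^1([-T,T])$, and indeed Lipschitz on bounded sets.
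\end{theorem}

Here $X^1(I)\subseteq C(I:H^1(\Omega))$ is the space of Herr--Tataru--Tzvetkov \cite{HTT1,HTT2}, recalled in section \ref{prelim}. As in \cite{IP}, its norm on a long interval is the supremum of the norms on subintervals of length at most one. The theorem thus includes a bound that is uniform in time.

On $\R^4$, global existence and scattering were proved by Ryckman--Visan \cite{RV}. The argument of \cite{IP} transfers their theorem to $\Omega$ by the concentration-compactness method of Kenig--Merle \cite{KM}. One splits a sequence of data into profiles, evolves each profile, and estimates the interactions of the profiles with each other and with the remainder. The same plan is followed on $\T^3$ and $\T^4$ in \cite{IP2,Yue}, and for the focusing equation on $\Omega$ in \cite{YYZ}. Chen--Wang \cite{CW} dispense with the induction on energy on $\T^3$, while keeping the profile analysis.

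The work closest in spirit to ours is that of Kwak \cite{Kw} on $\T^d$. To handle nonalgebraic nonlinearities, he replaces perturbation theory by weak limits of rescaled nonlinear solutions and a weak form of scattering, and he concludes by examining a triple weak limit. We borrow the first two ideas. Our main observation is that on $\Omega$ the required scattering statement follows in a few lines from the $H^1$ bound alone. One limit, taken at a well-chosen point, is then enough.

The proof has three ingredients.
\begin{enumerate}
\item A kernel bound. The supremum of the Schr\"odinger kernel at frequency $N$ satisfies a scale-invariant estimate in $L^s_t$ for some $s<1$. This is proved in section \ref{kernel} by an elementary lattice point count. Young's inequality turns it into the Strichartz estimates that \cite{IP} obtains by the circle method, in the same range $p>18/5$.

\item The distant past is negligible. Since $\|\nabla F(u)\|_{L^1}\lesssim\|u\|_{H^1}^3$, the same kernel bound shows that the nonlinearity at times $s$ with $t-s\gg N^{-2}$ contributes little to $N^{-1}\|P_Nu(t)\|_{L^\infty}$. So if the free evolution of the data is small near a point of concentration, rescaling there produces a solution on $\R^4$ with no incoming wave. By \cite{RV} such a solution is zero. This is section \ref{Eucl}.

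\item The choice of the point. If the spacetime norm is very large, we pass to a subinterval where it is still large but the free evolutions of the two endpoint data are small. Inside it we take the \emph{shortest} interval that carries a fixed amount of the norm. Minimality supplies the bounds needed for the rescaling. This is section \ref{proofthm}.
\end{enumerate}

Several other ideas are borrowed. Finding a bubble on each interval of fixed spacetime norm, discarding the intervals where the two free evolutions are large, and treating distant times by dispersion all come from the radial Euclidean theory of Bourgain \cite{Bo2} and Tao \cite{Tao}. The absence of an incoming wave is familiar from the study of minimal blowup solutions \cite{TVZ}. Strichartz estimates on tori are approached through a convolution in time in \cite{KV}. The local theory in section \ref{localwp} is not new: the bilinear estimate and its proof are from \cite{HTT2}, and the norms $Z$ and $Z'$ and the way they are used are from \cite{IP}. We include all these proofs and invoke no result of \cite{IP}. Apart from textbook facts, we quote only the Euclidean theorem of \cite{RV} and the basic properties of the function spaces. Both are also quoted in \cite{IP}.

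The noncompact factor of $\Omega$ enters through the kernel bound, which is false on $\T^4$. We make no claim about that case.

\section{Preliminaries}\label{prelim}

Frequencies lie in $\R\times\Z^3$, and $d\xi$ is the product of Lebesgue and counting measure. Unless stated otherwise, $N$ and $L$ range over $\{1,2,4,\dots\}$. We put $\|f\|_{H^1}^2=\|f\|_{L^2}^2+\|\nabla f\|_{L^2}^2$ and abbreviate $L^p(\Omega\times I)$ to $L^p(I)$.

Choose an even $\chi\in C_c^\infty((-2,2))$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. Set
\[
\varphi(\xi)=\prod_{j=1}^4\chi(\xi_j),\qquad\psi(\xi)=\varphi(\xi)-\varphi(2\xi).
\]
The operator $P_{\le N}$ has symbol $\varphi(\xi/N)$. We let $P_1=P_{\le1}$, and for $N\ge2$ we let $P_N$ have symbol $\psi(\xi/N)$. For a set $Q$ of frequencies, $P_Q$ has symbol $\mathbf 1_Q$.

If a function on $\Omega$ is lifted periodically to $\R^4$, a multiplier with symbol in $C_c^\infty(\R^4)$ acts on it by convolution with the Euclidean inverse Fourier transform of the symbol. We use the Sobolev embedding $H^1(\Omega)\subseteq L^4(\Omega)$ and the Bernstein inequalities
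\begin{equation}\label{Bern}
\|P_Nf\|_{L^\infty}\lesssim N\|P_Nf\|_{L^4},\qquad
\|P_Nf\|_{L^1}\lesssim N^{-1}\|\nabla f\|_{L^1},
\end{equation}
the second for $N\ge2$.

\medskip
{\bf Function spaces.} A $U^p_\Delta$-atom is a finite sum
\[
\sum_j\mathbf 1_{[t_j,t_{j+1})}(t)\,e^{it\Delta}f_j,\qquad -\infty<t_0<t_1<\dots\le\infty,\qquad\sum_j\|f_j\|_{L^2}^p\le1,
\]
and $U^p_\Delta$ is the associated atomic space. The space $V^2_\Delta$ consists of the right-continuous $u:\R\to L^2$ for which $e^{-it\Delta}u(t)$ vanishes at $-\infty$ and has finite $2$-variation. With $C_z=z+[-\frac12,\frac12)^4$, put
\[
\|u\|_{X^s}^2=\sum_{z\in\Z^4}\langle z\rangle^{2s}\|P_{C_z}u\|_{U^2_\Delta}^2,\qquad
\|u\|_{Y^s}^2=\sum_{z\in\Z^4}\langle z\rangle^{2s}\|P_{C_z}u\|_{V^2_\Delta}^2.
\]
For $|I|\le1$, the Banach space $X^1(I)$ consists of those $u\in C(I:H^1)$ that have an extension in $X^1$, with the infimum of the norms of the extensions. For longer intervals, including $I=\R$, we take the supremum of $\|u\|_{X^1(J)}$ over $J\subseteq I$, $|J|\le1$.

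We quote the following facts from \cite[Section 2]{HHK} and \cite[Propositions 2.6, 2.9, 2.10]{HTT2}. First,
\begin{equation}\label{emb}
X^s\hookrightarrow Y^s\hookrightarrow L^\infty_tH^s,\qquad Y^0\hookrightarrow V^2_\Delta\hookrightarrow U^p_\Delta\quad(2<p<\infty).
\end{equation}
Second, let $|I|\le1$, $t_0\in I$, and $\D h(t)=\int_{t_0}^te^{i(t-s)\Delta}h(s)\,ds$. For $\phi\in H^1$ and $h\in L^1(I:H^1)$,
\begin{equation}\label{dual}
\begin{split}
\|e^{it\Delta}\phi\|_{X^1(I)}&\lesssim\|\phi\|_{H^1},\\
\|\D h\|_{X^1(I)}&\lesssim\sup_{\|w\|_{Y^{-1}}\le1}\Big|\int_{\Omega\times I}h\overline w\,dxdt\Big|.
\end{split}
\end{equation}
(In \cite{HTT2}, $t_0$ is the left endpoint. Moving it changes $\D h$ by a free solution that obeys the same bound.)

Some further properties are immediate from the definitions. Bounded Fourier multipliers act boundedly on these spaces, $\sum_NN^{2s}\|P_Nu\|_{Y^0}^2\lesssim\|u\|_{Y^s}^2$, and $P_{\le N}u\to u$ in $X^1$ for $u\in X^1$. Cutting atoms in time shows that the $X^1(I)$ norm is subadditive over adjacent compact intervals.

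Following \cite{IP}, we measure the size of a solution by
\[
\|u\|_{Z(I)}^4=\sum_NN^2\|P_Nu\|_{L^4(I)}^4,\qquad|I|\le1.
\]
This quantity is an integral over $I$. When finite, it is therefore additive over subintervals and continuous in their endpoints.

\medskip
{\bf Definition of solutions.} If $u\in C(I:H^1)$, then $F(u)$ is continuous with values in $L^{4/3}\subseteq H^{-1}$. We call $u$ a \emph{solution} on $I$ if $u\in X^1(J)$ for all compact $J\subseteq I$ and
\begin{equation}\label{Duh}
u(t)=e^{i(t-t_0)\Delta}u(t_0)-i\int_{t_0}^te^{i(t-s)\Delta}F(u(s))\,ds\qquad(t,t_0\in I).
\end{equation}

\medskip
{\bf Dispersive estimates on $\R\times\T^3$.} Let
\[
k_N(t)=\sup_{x\in\Omega}\Big|\int_{\R\times\Z^3}e^{i(x\cdot\xi-t|\xi|^2)}\varphi(\xi/N)^2\,d\xi\Big|,
\]
so that
\begin{equation}\label{disp}
\|e^{it\Delta}P_{\le N}^2f\|_{L^\infty}\le k_N(t)\|f\|_{L^1}.
\end{equation}

\begin{proposition}\label{Kern}
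We have $k_N(t)\lesssim N^3|t|^{-1/2}$. Moreover, for every $s>4/5$,
\begin{equation}\label{Kint}
\int_{-1}^1k_N(t)^s\,dt\lesssim_sN^{4s-2}.
\end{equation}
\end{proposition}

The proof is postponed to section \ref{kernel}.

\begin{lemma}[Strichartz estimates]\label{Str}
Let $18/5<p<\infty$ and $|I|\le1$. If $f$ and $u$ have spatial Fourier support in a cube of side $O(N)$, then
\begin{equation}\label{Streq}
\|e^{it\Delta}f\|_{L^p(I)}\lesssim_pN^{2-6/p}\|f\|_{L^2},\qquad
\|u\|_{L^p(I)}\lesssim_pN^{2-6/p}\|u\|_{U^p_\Delta}.
\end{equation}
In particular, for all $u\in X^1(I)$,
\begin{equation}\label{ZX}
\|u\|_{Z(I)}^2\le\sum_NN\|P_Nu\|_{L^4(I)}^2\lesssim\|u\|_{X^1(I)}^2.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{Str}]
Interpolating \eqref{disp} with the $L^2$ bound, we see that $e^{it\Delta}P_{\le N}^2$ maps $L^{p'}$ to $L^p$ with norm at most $k_N(t)^{1-2/p}$. Let $T=e^{it\Delta}P_{\le N}$. By Young's inequality in time and \eqref{Kint} with $s=p/2-1$,
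\[
\|TT^*\|_{L^{p'}(I)\to L^p(I)}\le\Big(\int_{-1}^1k_N(t)^{p/2-1}\,dt\Big)^{2/p}\lesssim N^{4-12/p}.
\]
This proves the first bound for cubes centered at the origin. A Galilean transformation with frequency in $\Z^4$ gives it for all cubes. The second bound follows by summing $p$-th powers over the pieces of an atom. Taking $p=4$ and using \eqref{emb} gives \eqref{ZX}.
\end{proof}

{\bf An additional estimate.} The next lemma is a refined Sobolev inequality of the type found in \cite{GMO}, with its usual proof.

\begin{lemma}\label{Sob}
For $|I|\le1$ we have $\|u\|_{L^6(I)}^6\lesssim\|u\|_{L^\infty(I:H^1)}^2\|u\|_{Z(I)}^4$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{Sob}]
Let $f=u(t)$ and $\beta=\sup_NN^{-1/2}\|P_Nf\|_{L^\infty}$. Given $\lambda>0$, the pieces $P_Nf$ with $8\beta N^{1/2}\le\lambda$ have a sum of modulus at most $\lambda/2$. Chebyshev's inequality, applied to the sum of the other pieces, gives
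\[
\|f\|_{L^6}^6\lesssim\int_0^\infty\lambda^3\sum_{8\beta N^{1/2}>\lambda}\|P_Nf\|_{L^2}^2\,d\lambda\lesssim\beta^4\|f\|_{H^1}^2.
\]
By \eqref{Bern}, $\beta^4\lesssim\sum_NN^2\|P_Nf\|_{L^4}^4$. Now integrate in $t$.
\end{proof}

\section{Local well-posedness theory}\label{localwp}

In the first two lemmas, $I$ is a compact interval with $|I|\le1$. We write
\[
\|u\|_{Z'(I)}=\|u\|_{Z(I)}^{3/4}\|u\|_{X^1(I)}^{1/4}.
\]

\begin{lemma}\label{Bil}
For $u\in Y^0$, $v\in X^1(I)$, and every $N$,
\[
\sum_L\|P_Nu\cdot P_Lv\|_{L^2(I)}\lesssim\|P_Nu\|_{Y^0}\|v\|_{Z'(I)}.
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{Bil}]
By H\"older's inequality and \eqref{Streq}, a term with $L>N$ is $\lesssim(N/L)^{1/2}\|P_Nu\|_{Y^0}\|v\|_{Z(I)}$, which is summable. For $L\le N$, put $\sigma=L/N+1/L$. We show that
\begin{equation}\label{bil1}
\|P_Nu\cdot P_Lv\|_{L^2(I)}\lesssim\|P_Nu\|_{Y^0}\min\big\{\|v\|_{Z(I)},\ \sigma^{1/200}\|v\|_{X^1(I)}\big\}.
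\end{equation}
The lemma follows by taking a weighted geometric mean, since $\sum_{L\le N}\sigma^{1/800}\lesssim1$. The argument is that of \cite[Proposition 2.8]{HTT2}.

Tile frequency space by cubes $Q$ of side $L$, each a union of cubes $C_z$, and let $u_Q=P_QP_Nu$. The products $u_QP_Lv$ have boundedly overlapping spatial Fourier supports, and $\sum_Q\|u_Q\|_{Y^0}^2=\|P_Nu\|_{Y^0}^2$. So we may replace $P_Nu$ by a single $u_Q$. The first bound in \eqref{bil1} now follows from H\"older's inequality and $\|u_Q\|_{L^4(I)}\lesssim L^{1/2}\|u_Q\|_{Y^0}$. For the second we may assume that $N\ge2$ and $u_Q\ne0$. Then $Q$ contains a point $\xi_0$ with $|\xi_0|\approx N$.

(I) Free solutions. Let $f$ and $g$ have Fourier support in $Q$ and $[-2L,2L]^4$ respectively. Cut $Q$ into the slabs
\[
R_m=\{\xi\in Q:m\sigma L\le(\xi-\xi_0)\cdot\xi_0/|\xi_0|<(m+1)\sigma L\},\qquad m\in\Z.
\]
Since $\sigma L\ge1$, each slab has measure $O(\sigma L^4)$ in $\R\times\Z^3$. Hence
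\[
\|e^{it\Delta}P_{R_m}f\|_{L^\infty}\lesssim\sigma^{1/2}L^2\|P_{R_m}f\|_{L^2}.
\]
Interpolating with the case $p=19/5$ of \eqref{Streq}, we get, on every unit interval $J$,
\begin{equation}\label{bil2}
\|e^{it\Delta}P_{R_m}f\|_{L^4(J)}\lesssim\sigma^{1/40}L^{1/2}\|P_{R_m}f\|_{L^2}.
\end{equation}
Let $\theta(t)$ be a translate of a fixed Schwartz function, with $|\theta|\ge1$ on $I$ and $\widehat\theta$ supported in $[-1,1]$. As $L^2\le N\sigma L$, the function $\theta\cdot e^{it\Delta}P_{R_m}f\cdot e^{it\Delta}g$ has time frequencies
\[
-|\xi_0|^2-2|\xi_0|\sigma Lm+O(N\sigma L).
\]
These functions are therefore almost orthogonal in $L^2(\Omega\times\R)$. Estimating each by \eqref{bil2}, \eqref{Streq}, and the decay of $\theta$, we obtain
\begin{equation}\label{bil3}
\|e^{it\Delta}f\cdot e^{it\Delta}g\|_{L^2(I)}\lesssim\sigma^{1/40}L\|f\|_{L^2}\|g\|_{L^2}.
\end{equation}

(II) Atoms. Let $a$ and $b$ be $U^3_\Delta$-atoms with the Fourier supports above, and let $\lambda>0$. Write $a=a'+a''$, where $a'$ collects the pieces with $\|f_j\|_{L^2}>\lambda$. The pieces of $a'$ satisfy $\sum\|f_j\|_{L^2}^2\le\lambda^{-1}$, and those of $a''$ satisfy $\sum\|f_j\|_{L^2}^4\le\lambda$. Split $b$ in the same way. Applying \eqref{bil3} to each pair of pieces in $a'b'$, and \eqref{Streq} with $p=4$ to $a''b+a'b''$, gives
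\[
\|ab\|_{L^2(I)}\lesssim L\big(\sigma^{1/40}\lambda^{-1}+\lambda^{1/4}\big).
\]
With $\lambda=\sigma^{1/50}$ this is $O(L\sigma^{1/200})$. Since $Y^0\hookrightarrow U^3_\Delta$, the second bound in \eqref{bil1} follows.
\end{proof}

\begin{lemma}\label{Tri}
Let $u_1,u_2,u_3\in X^1(I)$, and let $h$ be their product, with any of the factors conjugated. Put
\[
S=\sum_{\{i,j,k\}=\{1,2,3\}}\|u_i\|_{X^1(I)}\|u_j\|_{Z'(I)}\|u_k\|_{Z'(I)}.
\]
If $w\in Y^{-1}$ has bounded spatial Fourier support, then
\begin{equation}\label{tri}
\Big|\int_{\Omega\times I}h\overline w\,dxdt\Big|\lesssim S\|w\|_{Y^{-1}}.
\end{equation}
Moreover, $\D h\in X^1(I)$ and $\|\D h\|_{X^1(I)}\lesssim S$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{Tri}]
Extend each $u_j$ to an element of $X^1$ of comparable norm. Decompose $w,u_1,u_2,u_3$ into frequencies $N_0,N_1,N_2,N_3$. By symmetry it is enough to treat the terms with $N_1\ge N_2,N_3$, and these vanish unless $N_0\lesssim N_1$. Each is at most
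\[
\|P_{N_1}u_1\cdot P_{N_2}u_2\|_{L^2(I)}\|P_{N_0}w\cdot P_{N_3}u_3\|_{L^2(I)}.
\]
Summing in $N_2$ and $N_3$ by Lemma \ref{Bil} leaves
\begin{equation}\label{Schur}
\|u_2\|_{Z'(I)}\|u_3\|_{Z'(I)}\sum_{N_0\lesssim N_1}\frac{N_0}{N_1}\cdot\frac{\|P_{N_0}w\|_{Y^0}}{N_0}\cdot N_1\|P_{N_1}u_1\|_{Y^0},
\end{equation}
and Schur's test gives \eqref{tri}.

Since $P_{\le N}h\in C(I:H^1)$, \eqref{dual} and \eqref{tri} give $\|\D P_{\le N}h\|_{X^1(I)}\lesssim S$. For $(P_{\le N'}-P_{\le N})h$ with $N'>N$, only frequencies $N_1\gtrsim N$ occur in \eqref{Schur}, so the corresponding bound tends to zero as $N\to\infty$. Thus $\D P_{\le N}h$ converges in $X^1(I)$, necessarily to $\D h$.
\end{proof}

In particular, with all norms taken on $I$,
\begin{align}
\|\D F(u)\|_{X^1}&\lesssim\|u\|_{X^1}^{3/2}\|u\|_Z^{3/2},\label{NL1}\\
\|\D(F(u)-F(v))\|_{X^1}&\lesssim\big(\|u\|_{X^1}+\|v\|_{X^1}\big)^{5/4}\notag\\
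&\qquad\times\big(\|u\|_Z+\|v\|_Z\big)^{3/4}\|u-v\|_{X^1}.\label{NL2}
\end{align}

\begin{proposition}\label{Loc}
For each $A\ge1$ there is $\eta=\eta(A)\in(0,1]$ such that the following hold.

(i) Two solutions on an interval that agree at one time are equal.

(ii) Let $I\ni t_0$ be compact with $|I|\le1$, and let $\|\phi\|_{H^1}\le A$. If $\ell=e^{i(t-t_0)\Delta}\phi$ satisfies $\|\ell\|_{Z(I)}\le2\eta$, then there is a solution $u$ on $I$ with
\[
u(t_0)=\phi,\qquad\|u\|_{X^1(I)}\lesssim A,\qquad\|u-\ell\|_{Z(I)}\le\eta/2.
\]

(iii) Let $u$ be a solution on an interval $I$, not necessarily closed, with $|I|\le1$. If $\|u\|_{L^\infty(I:H^1)}\le A$ and $\|u\|_{Z(I)}\le\eta$, then $u$ extends to a solution on $\overline I$, and $\|u\|_{X^1(\overline I)}\lesssim A$.

(iv) Every solution conserves mass and energy.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{Loc}]
(i) As an interval shrinks to a time of agreement, the $Z$ norms of both solutions tend to zero and their $X^1$ norms stay bounded. By \eqref{NL2}, the set of times of agreement is open. It is also closed.

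(ii) Consider the ball $\|u-\ell\|_{X^1(I)}\le c\eta$, where $c$ is so small that \eqref{ZX} gives $\|u-\ell\|_{Z(I)}\le\eta/2$ on it. On this ball, \eqref{NL1} gives $\|\D F(u)\|_{X^1(I)}\lesssim(A\eta)^{3/2}$, and by \eqref{NL2} the map $u\mapsto\ell-i\D F(u)$ has Lipschitz constant $O(A^{5/4}\eta^{3/4})$. For small $\eta$ it is a contraction of the ball.

(iii) Fix $t_0\in I$ and let $\ell=e^{i(t-t_0)\Delta}u(t_0)$. If $\|\ell\|_{Z(I)}>2\eta$, there is a compact interval $J\subseteq I$ containing $t_0$ with $\|\ell\|_{Z(J)}=2\eta$. Then (i) and (ii) give $\|u\|_{Z(J)}\ge3\eta/2$, which is false. So (ii) applies on $\overline I$.

(iv) Mass is conserved because $u\in C_tH^1\cap C^1_tH^{-1}$ and $\operatorname{Re}\langle\partial_tu,u\rangle=0$. For the energy, work on a compact interval $I$ with $|I|\le1$, and put $P=P_{\le N}$. Then $Pu\in C^1(I:H^1)$, and the equation gives
\[
\frac d{dt}E(Pu)=\operatorname{Re}\big\langle F(Pu)-PF(u),\ i\Delta Pu-iPF(u)\big\rangle.
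\]
Integrate over $I$ and let $N\to\infty$. We have $Pu\to u$ in $X^1(I)$, hence in $L^6(I)$ by Lemma \ref{Sob}. Thus $F(Pu)$ and $PF(u)$ both tend to $F(u)$ in $L^2(I)$, and the pairing with $PF(u)$ tends to zero. The other pairing is
\[
\langle F(Pu)-PF(u),\Delta Pu\rangle=\langle F(Pu)-F(u),\Delta Pu\rangle+\langle F(u),\Delta P(u-Pu)\rangle.
\]
By \eqref{tri}, its integral is $O(\|u\|_{X^1(I)}^3\|u-Pu\|_{X^1(I)})$, which also tends to zero.
\end{proof}

We end the section by locating a bubble on any interval where the $Z$ norm equals $\eta$.

\begin{lemma}\label{Bubble}
Let $u$ be a solution on a compact interval $I$ with $|I|\le1$, $\|u\|_{L^\infty(I:H^1)}\le A$, and $\|u\|_{Z(I)}=\eta(A)$. Then there are $N$ and $t\in I$ such that
\[
N^2|I|\gtrsim_A1,\qquad N^{-1}\|P_Nu(t)\|_{L^\infty}\gtrsim_A1.
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{Bubble}]
Proposition \ref{Loc}(iii) gives $\|u\|_{X^1(I)}\lesssim A$. By \eqref{ZX}, $\eta^4\lesssim A^2\sup_NN\|P_Nu\|_{L^4(I)}^2$. So some $N$ satisfies $N^2\|P_Nu\|_{L^4(I)}^4\gtrsim_A1$. By the Sobolev embedding, this quantity is $O(A^4N^2|I|)$, which proves the first claim. By \eqref{Streq}, it is also at most
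\[
N^2\|P_Nu\|_{L^{19/5}(I)}^{19/5}\|P_Nu\|_{L^\infty(I)}^{1/5}\lesssim A^{19/5}\big(N^{-1}\|P_Nu\|_{L^\infty(I)}\big)^{1/5},
\]
which proves the second.
\end{proof}

\section{Euclidean limits}\label{Eucl}

In this section we show that a solution cannot concentrate where the free evolution of its data is small. Let $\dot H^1(\R^4)=\{f\in L^4:\nabla f\in L^2\}$. The only large-data input is the following theorem.

\begin{theorem}[Ryckman--Visan \cite{RV}]\label{RVthm}
For every $V_0\in\dot H^1(\R^4)$, equation \eqref{NLS} on $\R^4$ has a solution
\[
V\in C(\R:\dot H^1(\R^4))\cap L^6(\R^4\times\R)
\]
with $V(0)=V_0$. Its energy is constant, and $e^{-it\Delta}V(t)$ converges in $\dot H^1(\R^4)$ as $t\to-\infty$.
\end{theorem}

The key estimate is the next one. It assumes no spacetime bound on $u$.

\begin{lemma}[The distant past is negligible]\label{Past}
Let $u\in C([a,b]:H^1)$ satisfy \eqref{Duh}, with $b-a\le1$ and $\sup_t\|u(t)\|_{H^1}\le A$. For $N\ge2$ and $0<\tau\le b-a$,
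\[
N^{-1}\big\|P_N\big[e^{i\tau\Delta}u(b-\tau)-e^{i(b-a)\Delta}u(a)\big]\big\|_{L^\infty}\lesssim A^3(N^2\tau)^{-1/20}.
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{Past}]
The expression in brackets equals
\[
-i\int_\tau^{b-a}e^{it\Delta}F(u(b-t))\,dt.
\]
By \eqref{Bern} and the Sobolev embedding,
\[
\|P_NF(u)\|_{L^1}\lesssim N^{-1}\|u\|_{L^4}^2\|\nabla u\|_{L^2}\lesssim N^{-1}A^3.
\]
Since $P_N=P_{\le2N}^2P_N$, \eqref{disp} bounds the left side of the lemma by a constant times $A^3N^{-2}\int_\tau^1k_{2N}(t)\,dt$. Finally, Proposition \ref{Kern} gives
\[
\int_\tau^1k_{2N}\,dt\lesssim(N^3\tau^{-1/2})^{1/10}\int_0^1k_{2N}^{9/10}\,dt\lesssim N^2(N^2\tau)^{-1/20}.\qedhere
\]
\end{proof}

\begin{proposition}\label{NoBubble}
Let $u_n\in C([a_n,t_n]:H^1)$ satisfy \eqref{Duh}, with $t_n-a_n\le1$ and $\sup_t\|u_n(t)\|_{H^1}\le A$. Put $\ell_n(t)=e^{i(t-a_n)\Delta}u_n(a_n)$. Let $N_n$ be dyadic numbers with $N_n^2(t_n-a_n)\to\infty$. Suppose that for each $T>0$ the intervals $I_{n,T}=[t_n-TN_n^{-2},t_n]$ satisfy
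\begin{equation}\label{hyp}
\limsup_{n\to\infty}\|u_n\|_{L^6(I_{n,T})}<\infty,\qquad\lim_{n\to\infty}\|\ell_n\|_{L^6(I_{n,T})}=0.
\end{equation}
Then $N_n^{-1}\|P_{N_n}u_n(t_n)\|_{L^\infty}\to0$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{NoBubble}]
Note that $N_n\to\infty$. If the conclusion fails, then along a subsequence there are $x_n\in\Omega$ with
\begin{equation}\label{conc}
N_n^{-1}|P_{N_n}u_n(x_n,t_n)|\ge c>0.
\end{equation}

(I) Passing to the limit. Lift $u_n$ periodically to $\R^4$ and set
\[
v_n(x,t)=N_n^{-1}u_n(x_n+N_n^{-1}x,\ t_n+N_n^{-2}t).
\]
Define $g_n$ from $\ell_n$ in the same way. For each $T$ and all large $n$, $v_n$ solves \eqref{NLS} and $g_n$ solves the free equation on $\R^4\times[-T,0]$, in the sense of distributions. A ball $B\subseteq\R^4$ of radius at most $N_n$ is mapped injectively into $\Omega$. By scale invariance,
\begin{equation}\label{locbd}
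\|\nabla v_n(t)\|_{L^2(B)}+\|v_n(t)\|_{L^4(B)}\lesssim A
\end{equation}
uniformly over all such balls. The equation then bounds $\partial_tv_n$ in $H^{-1}(B)$. The same bounds hold for $g_n$.

By the theorems of Rellich and Arzel\`a--Ascoli, along a subsequence $v_n\to v$ and $g_n\to g$ in $C([-T,0]:L^2(B))$ for every $T$ and every ball $B$. By \eqref{hyp} and \eqref{locbd}, $g=0$, the functions $v(t)$ are bounded in $\dot H^1(\R^4)$, and $v\in L^6(\R^4\times[-T,0])$ for every $T$. Interpolation with \eqref{locbd} gives convergence in $C([-T,0]:L^3(B))$, so $v$ solves \eqref{NLS} in the sense of distributions. Since \eqref{locbd} is uniform over unit balls, we also have
\begin{equation}\label{temp}
v_n(t)\to v(t),\qquad g_n(t)\to0\qquad\text{in }\mathcal S'(\R^4),\text{ for every }t\le0.
\end{equation}

(II) The limit scatters. Let $V$ be the solution in Theorem \ref{RVthm} with $V(0)=v(0)$. On $[-T,0]$, the difference $w=v-V$ is continuous in $\mathcal S'(\R^4)$, vanishes at $t=0$, and solves the linear equation with source $F(v)-F(V)\in L^2_{x,t}$. It is therefore given by Duhamel's formula, and the Euclidean Strichartz estimates \cite[Theorem 2.3]{Taobook} show that $w\in C_tL^2_x\cap L^3_{x,t}$. On any subinterval at whose right endpoint $w$ vanishes, they also give
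\[
\|w\|_{L^3_{x,t}}\lesssim\|F(v)-F(V)\|_{L^{3/2}_{x,t}}\lesssim\big(\|v\|_{L^6_{x,t}}^2+\|V\|_{L^6_{x,t}}^2\big)\|w\|_{L^3_{x,t}}.
\]
Dividing $[-T,0]$ into finitely many intervals on which both $L^6$ norms are small, we find that $w=0$. Hence $v=V$ for $t\le0$, and $e^{iT\Delta}v(-T)$ has a limit $V_-$ in $\dot H^1(\R^4)$ as $T\to\infty$.

(III) The limit has no incoming wave. For $L\in2^\Z$, let $\dot P_L$ be the multiplier on $\R^4$ with symbol $\psi(\xi/L)$. Fix $L$ and $T$. For large $n$, apply Lemma \ref{Past} on $[a_n,t_n]$ with $N=LN_n$ and $\tau=TN_n^{-2}$. After rescaling, it reads
\[
\|\dot P_Le^{iT\Delta}v_n(-T)-\dot P_Lg_n(0)\|_{L^\infty(\R^4)}\lesssim A^3L(L^2T)^{-1/20}.
\]
Both $\dot P_Le^{iT\Delta}$ and $\dot P_L$ are convolutions with fixed Schwartz functions. By \eqref{temp} we may let $n\to\infty$ at each point, and we obtain
\[
\|\dot P_Le^{iT\Delta}v(-T)\|_{L^\infty(\R^4)}\lesssim A^3L(L^2T)^{-1/20}.
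\]
Letting $T\to\infty$ gives $\dot P_LV_-=0$ for every $L$, so $V_-=0$. Thus $\|\nabla V(t)\|_{L^2}\to0$ as $t\to-\infty$. By the Sobolev embedding and conservation of energy, $V=0$. But \eqref{conc} and \eqref{temp} show that $|\dot P_1v(0)|\ge c$ at the origin, a contradiction.
\end{proof}

\section{Proof of the main theorem}\label{proofthm}

The theorem reduces to the following a priori bound, which is proved in subsection \ref{ProofKey}.

\begin{proposition}\label{Key}
For each $A\ge1$ there is $\Lambda(A)<\infty$ with the following property. If $u$ is a solution on a compact interval $I$ with $|I|\le1$ and $\|u\|_{L^\infty(I:H^1)}\le A$, then $\|u\|_{Z(I)}\le\Lambda(A)$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{Main}]
Choose $A\ge1$ with $A^2\ge M(\phi)+2E(\phi)$. The $Z$ norm of $e^{it\Delta}\phi$ is small on a short interval around $0$. So Proposition \ref{Loc} gives a unique maximal solution $u$, defined on an open interval. It conserves mass and energy, and hence $\|u(t)\|_{H^1}\le A$.

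Suppose that the maximal interval has a finite endpoint. By Proposition \ref{Key} and monotone convergence, $u$ has finite $Z$ norm on an interval abutting that endpoint. On a shorter such interval the norm is at most $\eta(A)$. Proposition \ref{Loc}(iii) then extends $u$ to the endpoint, which contradicts maximality. Thus $u$ is global.

By Proposition \ref{Key}, every unit interval splits into $O_A(1)$ intervals on which the $Z$ norm of $u$ is at most $\eta(A)$. Proposition \ref{Loc}(iii) therefore gives $\|u\|_{X^1(\R)}\lesssim_A1$.

Finally, let $u$ and $v$ be two solutions whose data lie in a bounded subset of $H^1$, so that one value of $A$ serves for both. Divide $[-T,0]$ and $[0,T]$ into $O_{A,T}(1)$ intervals $J$ of length at most one, on which the $Z$ norms are so small that the Lipschitz constant in \eqref{NL2} is at most $1/2$. Then
\[
\|u-v\|_{X^1(J)}\lesssim\|u(t_0)-v(t_0)\|_{H^1}\qquad\text{for every }t_0\in J.
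\]
Iterating away from $t=0$ gives $\|u-v\|_{X^1([-T,T])}\lesssim_{A,T}\|u(0)-v(0)\|_{H^1}$.
\end{proof}

\subsection{Proof of Proposition \ref{Key}}\label{ProofKey}

Let $\eta=\eta(A)$, and allow all constants to depend on $A$. If the proposition is false, there are solutions $u_n$ on intervals $I_n=[a_n,b_n]$ with
\[
|I_n|\le1,\qquad\|u_n\|_{L^\infty(I_n:H^1)}\le A,\qquad\|u_n\|_{Z(I_n)}\to\infty.
\]

(I) An interval where the free waves are small. Put
\[
\ell_n^-(t)=e^{i(t-a_n)\Delta}u_n(a_n),\qquad\ell_n^+(t)=e^{i(t-b_n)\Delta}u_n(b_n).
\]
By \eqref{dual} and \eqref{ZX}, these are bounded in $Z(I_n)$. Let $m_n=\lceil\|u_n\|_{Z(I_n)}^2\rceil$, and cut $I_n$ into $m_n$ compact intervals on each of which $\|\ell_n^-\|_Z^4+\|\ell_n^+\|_Z^4\lesssim1/m_n$. One of them, say $J_n$, carries at least the fraction $1/m_n$ of $\|u_n\|_{Z(I_n)}^4$. Therefore
\begin{equation}\label{Jn}
\|u_n\|_{Z(J_n)}\to\infty,\qquad\|\ell_n^\pm\|_{Z(J_n)}\to0.
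\end{equation}

(II) The shortest interval. For large $n$, among the compact subintervals of $J_n$ on which $u_n$ has $Z$ norm exactly $\eta$, choose one of least length and call it $J_n^*$. It exists by continuity and compactness. Lemma \ref{Bubble} gives $N_n$ and $t_n\in J_n^*$ with
\begin{equation}\label{bub}
N_n^2|J_n^*|\gtrsim1,\qquad N_n^{-1}\|P_{N_n}u_n(t_n)\|_{L^\infty}\gtrsim1.
\end{equation}
By minimality, $u_n$ has $Z$ norm at most $\eta$ on every subinterval of $J_n$ of length at most $|J_n^*|$. Hence, for every interval $J\subseteq J_n$,
\begin{equation}\label{density}
\|u_n\|_{Z(J)}^4\le\eta^4\Big(1+\frac{|J|}{|J_n^*|}\Big)\lesssim1+N_n^2|J|.
\end{equation}

(III) The contradiction. Taking $J=J_n$ in \eqref{density} and using \eqref{Jn}, we get $N_n^2|J_n|\to\infty$. The point $t_n$ divides $J_n$ into two parts. After passing to a subsequence, the longer part is always on the same side.

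Suppose that it is on the left. Then $N_n^2(t_n-a_n)\to\infty$, and for each $T$ the interval $I_{n,T}=[t_n-TN_n^{-2},t_n]$ lies in $J_n$ once $n$ is large. Lemma \ref{Sob}, \eqref{density}, and \eqref{Jn} give
\[
\|u_n\|_{L^6(I_{n,T})}^6\lesssim1+T,\qquad\|\ell_n^-\|_{L^6(I_{n,T})}\to0.
\]
So Proposition \ref{NoBubble} applies on $[a_n,t_n]$, and its conclusion contradicts \eqref{bub}.

If the longer part is on the right, apply Proposition \ref{NoBubble} instead to $\overline{u_n(-t)}$ on $[-b_n,-t_n]$. This function also satisfies \eqref{Duh}, and its free wave is $\overline{\ell_n^+(-t)}$. We reach the same contradiction. \qed

\section{Proof of Proposition \ref{Kern}}\label{kernel}

Put $\rho=\chi^2$. The kernel that defines $k_N$ is a product of four one-dimensional factors. The factor from $\R$ is $O(\min\{N,|t|^{-1/2}\})$, by the trivial bound and the dispersive estimate on the line. Hence
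\begin{equation}\label{prod}
k_N(t)\lesssim\min\{N,|t|^{-1/2}\}\,G(t)^3,
\end{equation}
where
\[
G(t)=\sup_{y\in\T}\Big|\sum_{k\in\Z}\rho(k/N)e^{i(ky-k^2t)}\Big|.
\]
Since $G\lesssim N$, we get $k_N(t)\lesssim N^3|t|^{-1/2}$ and $k_N\lesssim N^4$.

For \eqref{Kint} we need a weak $L^4$ bound on $G$. It can be read off from the classical Weyl estimate in \cite[Lemma 3.18]{Bo1}, but a direct proof is short.

\begin{lemma}\label{Weyl}
For all $\mu>0$, $\ |\{t\in[-1,1]:G(t)>\mu N\}|\lesssim N^{-2}\mu^{-4}$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{Weyl}]
Square the sum, let $h$ be the difference of the two indices, and apply Poisson summation in the remaining index. This gives
\begin{equation}\label{diff}
\begin{split}
G(t)^2&\le\sum_{|h|\le4N}\Big|\sum_{k\in\Z}\rho\Big(\frac{k+h}N\Big)\rho\Big(\frac kN\Big)e^{-2ihkt}\Big|\\
&\lesssim N\sum_{|h|\le4N}\sum_{m\in\Z}\big(1+N|ht/\pi-m|\big)^{-2}.
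\end{split}
\end{equation}
Tile the $(h,m)$-plane by the parallelograms
\[
\Pi_{j,l}=\{j\le h/N<j+1,\quad l\le2N(ht/\pi-m)<l+1\},\qquad j,l\in\Z.
\]
Let $B(t)$ be the largest number of points of $\Z^2$ in one of them. Only $|j|\le4$ occurs in \eqref{diff}, and the summand is $O((1+|l|)^{-2})$ on $\Pi_{j,l}$. Thus $G(t)^2\lesssim NB(t)$, and it suffices to prove
\begin{equation}\label{Bb}
|\{t\in[-1,1]:B(t)\ge b\}|\lesssim b^{-2}.
\end{equation}

We may assume $b\ge2$. Each parallelogram has area $1/2$, so a triangle inside it has area at most $1/4$. A nondegenerate lattice triangle has area at least $1/2$. The lattice points in one parallelogram are therefore collinear, and by convexity they form an arithmetic progression. They have distinct first coordinates, since the vertical sections have length less than one. If there are at least $b$ of them, the progression has at least $b/2$ steps. Its common difference $(q,r)$, taken with $q>0$, then satisfies
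\[
1\le q\le\frac{2N}b,\qquad|qt/\pi-r|\le\frac1{Nb}.
\]
For each $q$, the set of $t\in[-1,1]$ for which the second inequality holds with some $r\in\Z$ has measure $O(1/(Nb))$. Summing over $q\le2N/b$ proves \eqref{Bb}.
\end{proof}

Now let $\lambda>0$ and suppose that $k_N(t)>\lambda N^4$. By \eqref{prod}, either $|t|\le N^{-2}\lambda^{-4/5}$ or $G(t)\gtrsim\lambda^{1/5}N$. Lemma \ref{Weyl} therefore gives
\[
|\{t\in[-1,1]:k_N(t)>\lambda N^4\}|\lesssim N^{-2}\lambda^{-4/5}.
\]
Since $k_N\le CN^4$, we conclude that, for $s>4/5$,
\[
\int_{-1}^1k_N(t)^s\,dt\lesssim_sN^{4s-2}\int_0^C\lambda^{s-1-4/5}\,d\lambda\lesssim_sN^{4s-2}.
\]
This is \eqref{Kint}. \qed

\end{document}
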